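\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\head}[1]{\par\noindent\textbf{#1}}

\title{A Short Proof of Greenblatt's Sublevel Set\\ Asymptotics in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $S(x,y)$ be smooth and real-valued near the origin of $\R^2$, with $S(0,0)=0$, $\nabla S(0,0)=0$, and a nonzero Taylor series $\sum s_{pq}x^py^q$. For a real-valued function $\phi$ supported near the origin, consider
\begin{equation}
I_{S,\phi}(\eps)=\int_{\{0<S<\eps\}}\phi(x,y)\,dx\,dy .
\end{equation}
When $S$ is real-analytic and $\phi$ is smooth, there is an expansion
\begin{equation}\label{exp}
I_{S,\phi}(\eps)\sim\sum_{j\ge0}\big(c_j(\phi)+c_j'(\phi)\ln\eps\big)\eps^{r_j}\qquad(\eps\to0^+),
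\end{equation}
and a similar one for $I_{-S,\phi}$. Together they govern the decay of the oscillatory integral $\int e^{i\lambda S}\phi$; see Chapter 7 of [AGV]. Here $r_0<r_1<\cdots$, and $r_0$ is the least exponent that occurs, for $S$ or for $-S$, with amplitudes of arbitrarily small support. The main theorem of Greenblatt's paper [G1] computes the leading term of \eqref{exp} at a degenerate critical point. Our purpose is to give a short, self-contained proof of that theorem. Its statement uses the following terminology.

\head{Definition 1.1.} The \emph{Newton polygon} $N(S)$ is the convex hull, in the $(t_1,t_2)$ plane, of the quadrants $(p,q)+[0,\infty)^2$ with $s_{pq}\ne0$. Its boundary crosses the line $t_1=t_2$ at a point $(d,d)$, and $d$ is called the \emph{Newton distance}. For an edge $e$ of $N(S)$ we put $S_e=\sum_{(p,q)\in e}s_{pq}x^py^q$, where $e$ may be unbounded if $S$ is real-analytic.

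\head{Definition 1.2.} The coordinates are \emph{superadapted} if, for each compact edge $e$ containing $(d,d)$, every real zero $y\ne0$ of $S_e(1,y)$ or $S_e(-1,y)$ has order less than $d$.

Varchenko [V] showed that for real-analytic $S$, in suitable coordinates, the decay exponent of the oscillatory integral is $1/d$. Greenblatt [G1] introduced superadapted coordinates, proved that they always exist, and found the leading coefficient. For smooth phases in parts a) and b) below, Ikromov and M\"uller [IM] proved that the corresponding limit for the oscillatory integral exists, and its value is given in the appendix of [G2]. Under nondegeneracy hypotheses on the phase, which are not made here, there are formulas in every dimension; see [DNS] and [KN1].

We write $z_+^{-1/d}$ for the function equal to $z^{-1/d}$ when $z>0$ and to $0$ when $z\le0$. The following is Theorem 1.1 of [G1], with one constant corrected (see Comment 1).

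\head{Theorem 1.1.} \emph{Let $S$ be smooth and in superadapted coordinates, with $d>1$. There is a neighborhood of the origin such that the following hold for every continuous $\phi$ supported in it.}

\head{a)} \emph{If $(d,d)$ is interior to a compact edge $e$ of slope $-1/m$, then}
\begin{equation}\label{A}
\lim_{\eps\to0}\frac{I_{S,\phi}(\eps)}{\eps^{1/d}}
=\frac{\phi(0,0)}{m+1}\int_{-\infty}^{\infty}\Big(S_e(1,y)_+^{-1/d}+S_e(-1,y)_+^{-1/d}\Big)\,dy .
\end{equation}

\head{b)} \emph{If $(d,d)$ is a vertex, and the adjacent edges have slopes $-\infty\le s_2<s_1\le0$, then}
\begin{equation}\label{B}
\lim_{\eps\to0}\frac{I_{S,\phi}(\eps)}{\eps^{1/d}\ln\eps}
=\frac{\eta(S)}{d}\,|s_{dd}|^{-1/d}\phi(0,0)\Big(\frac1{s_1-1}-\frac1{s_2-1}\Big).
\end{equation}
\emph{Here $\eta(S)\in\{0,2,4\}$ is the number of open quadrants on which $s_{dd}x^dy^d>0$.}

\head{c)} \emph{If $S$ is real-analytic and $(d,d)$ is interior to the horizontal ray $e$, write $S_e=a(x)y^d$ and let $\alpha(x)$ be the length of $\{y:0\le a(x)y^d\le1\}$. Then}
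\begin{equation}\label{C}
\lim_{\eps\to0}\frac{I_{S,\phi}(\eps)}{\eps^{1/d}}=\int_{-\infty}^{\infty}\alpha(x)\phi(x,0)\,dx .
\end{equation}
\emph{For the vertical ray the same holds with $x$ and $y$ exchanged.}

\noindent\emph{Moreover, wherever $(d,d)$ lies and whether or not $S$ is real-analytic,}
\begin{equation}\label{R}
\lim_{\eps\to0}\frac{\ln\big(I_{S,\phi}(\eps)+I_{-S,\phi}(\eps)\big)}{\ln\eps}=\frac1d
\qquad\text{\emph{if} }\phi\ge0\text{ \emph{and} }\phi(0,0)>0 .
\end{equation}

Whenever the expansions \eqref{exp} exist, \eqref{R} says that $r_0=1/d$, since any amplitude is dominated by a nonnegative one. The limits then show that $c_0'(\phi)=0$ in a) and c), with $c_0(\phi)$ given by \eqref{A} and \eqref{C}, and that $c_0'(\phi)$ is given by \eqref{B} in b).

\head{Comment 1.} Formula (1.7) of [G1], in the arXiv version, lacks the factor $1/d$ of \eqref{B}. The factor is needed. For $S=x^2y^2$ and small $t=\eps^{1/2}$, the part of $\{0<S<\eps\}$ in $[-\rho,\rho]^2$ has area $4t(1+\ln(\rho^2/t))$. The limit is therefore $-2\phi(0,0)$, not $-4\phi(0,0)$. The factor is lost in (4.18a) and (4.18b) of [G1], where $\ln\eps$ stands in place of $\ln(\eps^{1/d})$.

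\head{Comment 2.} Our proof of c) uses analyticity only to know that $S/y^d$ is smooth. Some such hypothesis is necessary, since flat terms can change the asymptotics in this case; see [KN2] and the examples recalled in [IM].

As in [G1], Cases 1, 2 and 3 refer to a compact edge, a vertex and a ray. In Cases 1 and 2 the proof in [G1] removes curved triangles around the axes and the real roots of the edge polynomials, and compares $S$ with its principal part on what remains. It then takes a second limit in the parameters defining the triangles. Further lemmas allow the support of $\phi$ to shrink with these parameters, and Case 3 needs a separate argument using the inverse function theorem. The estimates of [IM] are built on dyadic decompositions.

Here we cut each quadrant at most once, keep $\phi$ fixed, and obtain each formula from the dominated convergence theorem, applied to the integrals over vertical slices. In Cases 1 and 3 the slices are parametrized by $x^{1+m}=\eps^{1/d}u$, a ray being simply an edge with $m=0$. In Case 2 they are parametrized by $x^{1+\mu}=\eps^{1/d}$, with the exponent $\mu$ as the variable of integration. The logarithm in \eqref{B} is then part of a Jacobian, and the slopes enter as limits of integration.

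Several ingredients are not new. The substitutions $y=x^mw$ and $x\mapsto x^{1+m}$, the use of van der Corput's lemma on slices, and the derivative bounds in Sections 4 and 5 all occur in [G1], and rescaling along a supporting line is also basic to [IM]. Logarithmic variables are a familiar tool for degenerating measures; see for example [BJ].

Below, $I^G_{S,\phi}$ denotes the part of $I_{S,\phi}$ coming from a set $G$, and $C$ denotes constants independent of $\eps$, $x$ and $w$.

\section{Three lemmas}

Part a) of the first lemma is the standard sublevel set form of van der Corput's lemma. We include the usual interpolation proof; compare [CaCW].

\head{Lemma 2.1.} \emph{Let $J$ be a compact interval and $k\ge1$ an integer.}

\head{a)} \emph{If $f\in C^k(J)$ and $|f^{(k)}|\ge A>0$, then $|\{w\in J:|f(w)|\le\tau\}|\le C_k(\tau/A)^{1/k}$ for all $\tau>0$, where $C_k$ depends only on $k$.}

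\head{b)} \emph{Suppose $f_x\to P$ in $C^k(J)$ as $x\to0^+$, and the zeros of $P$ in $J$ have order at most $k$. Then there are $C,\delta>0$ such that $|\{w\in J:|f_x(w)|\le\tau\}|\le C\tau^{1/k}$ for all $\tau>0$ and $0<x<\delta$.}

\head{Proof.} a) Suppose the set has measure greater than $k\ell$. Choosing points greedily from the left, we find $w_0<\dots<w_k$ in it with gaps at least $\ell$. By Rolle's theorem, the polynomial interpolating $f$ at these points has $w^k$-coefficient $f^{(k)}(\xi)/k!$ for some $\xi\in J$. Hence
\[
\frac{A}{k!}\le\Big|\sum_i f(w_i)\prod_{j\ne i}(w_i-w_j)^{-1}\Big|\le(k+1)\tau\ell^{-k},
\]
which bounds $\ell$ as required.

b) For some $A>0$ we can cover $J$ by finitely many compact subintervals, on each of which $|P^{(j)}|\ge2A$ for some $0\le j\le k$. For small $x$ we have $|f_x^{(j)}|\ge A$ there. If $\tau<A$, the intervals with $j=0$ contribute nothing, and by a) the others contribute at most $C(\tau/A)^{1/k}$. If $\tau\ge A$, the trivial bound $|J|$ suffices. $\square$

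For $\mu>0$, write the supporting line of $N(S)$ of slope $-1/\mu$ as $t_1+\mu t_2=(1+\mu)d_\mu$. Thus $d_\mu=d$ when this line passes through $(d,d)$. Put
\[
f_{\mu,x}(w)=x^{-(1+\mu)d_\mu}S(x,x^\mu w),\qquad P_\mu(w)=\sum_{p+\mu q=(1+\mu)d_\mu}s_{pq}w^q .
\]

\head{Lemma 2.2.} \emph{As $x\to0^+$, $f_{\mu,x}\to P_\mu$ in $C^k(J)$ for every $k$ and every compact interval $J$.}

\head{Proof.} Let $h=(1+\mu)d_\mu$, choose an integer $M$ with $M\min(1,\mu)>h$, and let $T$ be the Taylor polynomial of $S$ of degree $M+k$. The contribution of $T$ to $f_{\mu,x}$ is a finite sum of terms $s_{pq}x^{p+\mu q-h}w^q$ with $p+\mu q\ge h$, and it tends to $P_\mu$. For $j\le k$ we have $\partial_y^j(S-T)=O((|x|+|y|)^M)$. So the contribution of $S-T$ and its first $k$ derivatives in $w$ are $O(x^{M\min(1,\mu)-h})$ on $J$. $\square$

The next lemma contains both \eqref{A} and \eqref{C}.

\head{Lemma 2.3.} \emph{Let $m\ge0$ and $D>1$, let $J$ be a compact interval, and put $G=\{(x,x^mw):x>0,\ w\in J\}$. Suppose that as $x\to0^+$ the functions $f_x(w)=x^{-(1+m)D}S(x,x^mw)$ converge in every $C^k(J)$ to a function $P$ whose zeros in $J$ have order less than $D$. Then for continuous $\phi$ supported in a small enough neighborhood of the origin,}
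\begin{equation}\label{sector}
\lim_{\eps\to0}\frac{I^G_{S,\phi}(\eps)}{\eps^{1/D}}=\frac1{1+m}\int_JP(w)_+^{-1/D}\phi_0(w)\,dw ,
\end{equation}
\emph{where $\phi_0(w)=\phi(0,0)$ if $m>0$ and $\phi_0(w)=\phi(0,w)$ if $m=0$.}

\head{Proof.} The integral in \eqref{sector} converges because $P$ has finitely many zeros, each of order less than $D$. Substitute $y=x^mw$ and $x^{1+m}=\eps^{1/D}u$. Then $S=\eps u^Df_x(w)$, so
\[
\frac{I^G_{S,\phi}(\eps)}{\eps^{1/D}}=\frac1{1+m}\int_0^\infty\Big(\int_{\{w\in J:\ 0<f_x(w)<u^{-D}\}}\phi(x,x^mw)\,dw\Big)\,du .
\]
Let $k\ge1$ be the largest integer less than $D$, take $\delta$ from Lemma 2.1b), and let $\phi$ be supported in $|x|<\delta$. The inner integral is then bounded by $C\min(1,u^{-D/k})$, which is integrable.

For fixed $u$ we have $x\to0$ as $\eps\to0$. For all but countably many $u$, the set where $P$ equals $0$ or $u^{-D}$ is null, and for such $u$ the inner integral tends to $\int_{\{0<P<u^{-D}\}}\phi_0\,dw$. Dominated convergence and Fubini's theorem give \eqref{sector}. $\square$

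We will also use symmetry. If $e$ is a compact edge of slope $-1/m$ containing $(d,d)$, then
\begin{equation}\label{hom}
S_e(w,1)=w^{(1+m)d}S_e(1,w^{-m})\qquad(w>0),
\end{equation}
and likewise in the other quadrants. So the condition in Definition 1.2 is preserved when $x$ and $y$ are exchanged. It is clearly preserved when $x$, $y$ or $S$ changes sign. For $m>0$ let
\[
G_m=\{(x,y):x>0,\ 0\le y\le x^m\}.
\]
Up to a null set, the rest of the first quadrant becomes $G_{1/m}$ when $x$ and $y$ are exchanged. Thus in Cases 1 and 2 one computation on $G_m$ is enough.

\section{Proof in Case 1}

Here $d_m=d$ and $P_m(w)=S_e(1,w)$. All real zeros of $P_m$ have order less than $d$. For $w\ne0$ this is the hypothesis, and at $w=0$ the order is the $t_2$-coordinate of the lower endpoint of $e$. By Lemmas 2.2 and 2.3, the contribution of $G_m$ to the limit \eqref{A} is
\[
\frac{\phi(0,0)}{1+m}\int_0^1S_e(1,y)_+^{-1/d}\,dy .
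\]
By symmetry, the rest of the first quadrant contributes
\[
\frac{\phi(0,0)}{1+1/m}\int_0^1S_e(w,1)_+^{-1/d}\,dw=\frac{\phi(0,0)}{1+m}\int_1^\infty S_e(1,y)_+^{-1/d}\,dy ,
\]
where we used \eqref{hom} and put $y=w^{-m}$. Summing over the quadrants proves \eqref{A}. If $\phi(0,0)>0$, the limits for $S$ and $-S$ have a positive sum, which gives \eqref{R}. $\square$

\section{Proof in Case 2}

Now $d\ge2$ is an integer. Write $s_i=-1/m_i$, so that $0\le m_2<m_1\le\infty$. For $m_2<\mu<m_1$ we have $d_\mu=d$ and $P_\mu(w)=s_{dd}w^d$. If $m_1<\infty$, then $d_{m_1}=d$ and $P_{m_1}(w)=S_e(1,w)$, where $e$ is the edge with upper endpoint $(d,d)$. As in Section 3, the real zeros of $P_{m_1}$ have order at most $d-1$.

Fix $m\in(m_2,m_1)$ and put $t=\eps^{1/d}$. We will show that
\begin{equation}\label{claim}
\lim_{\eps\to0}\frac{I^{G_m}_{S,\phi}(\eps)}{t\ln(1/t)}=\phi(0,0)\,(s_{dd})_+^{-1/d}\int_m^{m_1}\frac{d\mu}{(1+\mu)^2}.
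\end{equation}

Whenever $d_\mu=d$ we have $f^{(d)}_{\mu,x}(w)=x^{-d}(\partial_y^dS)(x,x^\mu w)$. For $\mu=m$ this tends to $d!\,s_{dd}$ uniformly on $[0,1]$, by Lemma 2.2. So there is $\delta\in(0,1)$ such that
\begin{equation}\label{der}
|\partial_y^dS(x,y)|\ge|s_{dd}|\,x^d\qquad\text{for }(x,y)\in G_m,\ x<\delta .
\end{equation}
Let $\phi$ be supported in $|x|<\delta$, and let $L_\eps(x)$ be the integral of $\phi(x,\cdot)$ over the slice $\{y\in[0,x^m]:0<S(x,y)<\eps\}$. By \eqref{der} and Lemma 2.1a), $|L_\eps(x)|\le Ct/x$.

The part of $G_m$ with $x\le t^{1/(1+m)}$ has area $t/(1+m)$. For $t^{1/(1+m)}<x<1$ substitute $x=t^{1/(1+\mu)}$, where $m<\mu<\infty$. Then $t/x=x^\mu$ and $dx=x\ln(1/t)(1+\mu)^{-2}d\mu$, so
\begin{equation}\label{log}
I^{G_m}_{S,\phi}(\eps)=O(t)+t\ln(1/t)\int_m^\infty x^{-\mu}L_\eps(x)\,\frac{d\mu}{(1+\mu)^2},
\end{equation}
and $x^{-\mu}L_\eps(x)$ is bounded uniformly in $\mu$ and $\eps$. It remains to find its limit for fixed $\mu\ne m_1$. Note that $\eps=x^{(1+\mu)d}$, and that $x\to0$ as $\eps\to0$.

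Let $\nu=\min(\mu,m_1)$. Putting $y=x^\nu w$ gives
\[
x^{-\mu}L_\eps(x)=x^{\nu-\mu}\int_{E}\phi(x,x^\nu w)\,dw,\qquad
E=\big\{w\in[0,x^{m-\nu}]:\ 0<f_{\nu,x}(w)<x^{(\mu-\nu)d}\big\}.
\]
By \eqref{der}, $|f^{(d)}_{\nu,x}|\ge|s_{dd}|$ on all of $[0,x^{m-\nu}]$. By Lemma 2.2, the values $f^{(j)}_{\nu,x}(0)$ with $j<d$ stay bounded as $x\to0$. So for small $x$, Taylor's formula gives
\[
|f_{\nu,x}(w)|\ge\frac{|s_{dd}|}{d!}\,w^d-C(1+w^{d-1})\qquad(0\le w\le x^{m-\nu}).
\]
Choose $R>|s_{dd}|^{-1/d}$ so that the right side exceeds $1$ for $w\ge R$. We have $|f_{\nu,x}|<1$ on $E$, and $x^{m-\nu}\to\infty$. So for small $x$ the interval $[0,x^{m-\nu}]$ in the definition of $E$ may be replaced by the fixed interval $[0,R]$.

If $\mu<m_1$, then $\nu=\mu$ and $f_{\nu,x}(w)\to s_{dd}w^d$ on $[0,R]$. Hence
\[
x^{-\mu}L_\eps(x)\to\phi(0,0)\,\big|\{w\in[0,R]:0<s_{dd}w^d<1\}\big|=\phi(0,0)\,(s_{dd})_+^{-1/d}.
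\]
If $\mu>m_1$, then $\nu=m_1$, and Lemma 2.1b) applies on $[0,R]$ with $k=d-1$. Hence
\[
|x^{-\mu}L_\eps(x)|\le Cx^{\nu-\mu}\,x^{(\mu-\nu)d/(d-1)}=Cx^{(\mu-\nu)/(d-1)}\to0 .
\]
Dominated convergence in \eqref{log} now proves \eqref{claim}.

Exchanging $x$ and $y$ replaces $m$ and $m_1$ by $1/m$ and $1/m_2$. The measure $(1+\mu)^{-2}d\mu$ is invariant under $\mu\mapsto1/\mu$, so the rest of the first quadrant contributes the right side of \eqref{claim} with the integral taken over $(m_2,m)$. The two integrals add up to
\[
\frac1{1+m_2}-\frac1{1+m_1}=\frac1{s_2-1}-\frac1{s_1-1}.
\]
Summing over the quadrants replaces $(s_{dd})_+^{-1/d}$ by $\eta(S)|s_{dd}|^{-1/d}$. Since $\ln(1/t)=-\frac1d\ln\eps$, this proves \eqref{B}. Finally, \eqref{R} follows because $\eta(S)+\eta(-S)=4$. $\square$

\section{Proof in Case 3}

By symmetry we may suppose that $(d,d)$ is interior to the vertical ray. Its endpoint is $(d,c)$, where $c<d$ and $d\ge2$ are integers.

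If $S$ is real-analytic, then $S=x^dF(x,y)$ with $F$ smooth, and $a(y)=F(0,y)$ vanishes to order $c$ at $0$. Choose $J=[-\rho,\rho]$ so small that $a(y)\ne0$ on $J\setminus\{0\}$. Lemma 2.3 applies with $m=0$, $D=d$ and $f_x=F(x,\cdot)$. Using it also for $S(-x,y)$, we get
\[
\lim_{\eps\to0}\frac{I_{S,\phi}(\eps)}{\eps^{1/d}}=\int_J\Big(a(y)_+^{-1/d}+\big((-1)^da(y)\big)_+^{-1/d}\Big)\phi(0,y)\,dy .
\]
For $y\ne0$ the weight in this integral is the length of $\{x:0\le a(y)x^d\le1\}$. This proves c).

It remains to prove \eqref{R}, with $S$ only assumed smooth. For all small $m>0$, the supporting line of slope $-1/m$ touches $N(S)$ only at $(d,c)$, and
\[
P_m(w)=s_{dc}w^c,\qquad \max(c,1)<d_m=\frac{d+mc}{1+m}<d .
\]
Apply Lemmas 2.2 and 2.3 with $D=d_m$ in each quadrant. If $\phi$ has small enough support, the region $|y|\le|x|^m$ contributes $(A+o(1))\eps^{1/d_m}$ to $I_{S,\phi}+I_{-S,\phi}$, with $A>0$. Multiplying $\phi\ge0$ by a cutoff can only decrease these integrals, so the upper limit in \eqref{R} is at most $1/d_m$ for every small $m$. Letting $m\to0$ shows that it is at most $1/d$.

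For the reverse inequality fix one such $m$. The region $|y|\le|x|^m$ contributes $o(\eps^{1/d})$. On its complement, Lemma 2.2 with $x$ and $y$ exchanged gives $|\partial_x^dS|\ge|s_{dc}||y|^c$ near the origin, just as in \eqref{der}. By Lemma 2.1a), the complement contributes at most $C\eps^{1/d}\int_{-1}^1|y|^{-c/d}dy=O(\eps^{1/d})$. So the lower limit in \eqref{R} is at least $1/d$, and Theorem 1.1 is proved. $\square$

\section{References}
\setlength{\parskip}{3pt}

\noindent[AGV] V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, \emph{Singularities of differentiable maps}, Volume II, Birkh\"auser, 1988.

\noindent[BJ] S. Boucksom, M. Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. \textbf{4} (2017), 87--139.

\noindent[CaCW] A. Carbery, M. Christ, J. Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. \textbf{12} (1999), 981--1015.

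\noindent[DNS] J. Denef, J. Nicaise, P. Sargos, \emph{Oscillating integrals and Newton polyhedra}, J. Anal. Math. \textbf{95} (2005), 147--172.

\noindent[G1] M. Greenblatt, \emph{The asymptotic behavior of degenerate oscillatory integrals in two dimensions}, J. Funct. Anal. \textbf{257} (2009), 1759--1798. Numbers refer to arXiv:0809.0483, version dated February 3, 2009.

\noindent[G2] M. Greenblatt, \emph{Stability of oscillatory integral asymptotics in two dimensions}, arXiv:1112.4206.

\noindent[IM] I. A. Ikromov, D. M\"uller, \emph{Uniform estimates for the Fourier transform of surface carried measures in $\R^3$ and an application to Fourier restriction}, J. Fourier Anal. Appl. \textbf{17} (2011), 1292--1332.

\noindent[KN1] J. Kamimoto, T. Nose, \emph{Toric resolution of singularities in a certain class of $C^\infty$ functions and asymptotic analysis of oscillatory integrals}, J. Math. Sci. Univ. Tokyo \textbf{23} (2016), 425--485.

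\noindent[KN2] J. Kamimoto, T. Nose, \emph{Asymptotic limit of oscillatory integrals with certain smooth phases}, RIMS K\^oky\^uroku Bessatsu \textbf{B63} (2017), 103--114.

\noindent[V] A. N. Varchenko, \emph{Newton polyhedra and estimates of oscillatory integrals}, Funct. Anal. Appl. \textbf{10} (1976), 175--196.

\end{document}
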